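\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\util}{\tilde{u}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1:} }

\begin{document}

\title{A Short Proof of the Uniform Stability of Oscillatory Shocks\\ for the KdV--Burgers Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Eun, Kang and Shen that oscillatory shocks of the Korteweg--de Vries--Burgers (KdVB) equation are \(L^2\)-contractive, up to a shift, under perturbations of any size.
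First, we bound a weighted \(L^2\)-distance from the profile to the Riemann shock by means of an explicit polynomial Lyapunov function.
Then, an integration by parts and the Cauchy--Schwarz inequality turn this bound into the contraction.
No individual oscillation is examined.
The argument also covers monotone shocks, allows twice as much dispersion, and gives the optimal coefficient for the dissipation of the shift.
\end{abstract}

\section{Introduction}
This paper concerns the KdVB equation with viscosity \(\e>0\) and dispersion \(\delta>0\):
\begin{equation}\label{kdvb}
u_t+\Big(\frac{u^2}{2}\Big)_x=\e u_{xx}-\delta u_{xxx},\qquad u(0,x)=u_0(x),\qquad t>0,\ x\in\RR.
\end{equation}
Given states \(u_->u_+\), a viscous-dispersive shock is a traveling wave \(\util(x-\sigma t)\) of speed \(\sigma=(u_-+u_+)/2\) whose profile solves
\begin{equation}\label{shock}
-\sigma\util'+\Big(\frac{\util^2}{2}\Big)'=\e\util''-\delta\util''',\qquad
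\util(\pm\infty)=u_\pm,\qquad \util'(\pm\infty)=0.
\end{equation}
Bona--Schonbek \cite{BS} proved that the profile exists and is unique up to translation.
Its shape is governed by
\[
\ka\coloneqq\frac{\delta(u_--u_+)}{2\e^2}.
\]
It is monotone for \(\ka\le\frac14\), and it crosses the value \(u_-\) infinitely often for \(\ka>\frac14\).

Pego \cite{Pego} proved that monotone shocks are stable under small perturbations.
For \(\delta=0\), Kang--Vasseur \cite{KV} handled large perturbations by showing that the \(L^2\)-distance to a suitably shifted shock does not increase.
Barker--Bronski--Hur--Yang \cite{BBHY} obtained such a contraction for \eqref{kdvb}, together with time-asymptotic stability, whenever an associated Schr\"odinger operator has exactly one bound state.
They verified this condition analytically for \(\ka\) in an open interval containing \([0,\frac14]\), and with computer assistance for \(\ka\in[0.2533,3.9]\).

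Chen--Eun--Kang--Shen \cite[Theorem 1.1]{CEKS} then proved the contraction by hand, with explicit constants, for \(\frac14<\ka<\frac12\).
They estimate the overshoot of the profile, the decay of its successive extrema, and its slope between any two of them.
They then apply a Poincar\'e-type inequality on each monotonic interval, and connect the infinitely many intervals by an induction.
The monotone case is treated in \cite{CEKS2}, and planar shocks in \cite{CRS}.

In the present paper, we replace this analysis by a single computation, which applies on both sides of the center of the shock.
The proof is self-contained and works for \(0<\ka\le1\).
We do not reach the computer-assisted bound \(3.9\) of \cite{BBHY}, and we neither use nor reprove the estimates on the extrema in \cite[Theorem 2.1]{CEKS}.

\subsection{Main Result}
Fix a smooth monotone function \(\underline u\) equal to \(u_\pm\) for \(\pm x\ge1\).
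As in \cite{CEKS}, solutions are taken in the class
\[
\Xcal_T\coloneqq\{u\mid u-\underline u\in C([0,T];H^1(\RR))\cap L^2(0,T;H^2(\RR))\}.
\]
Their global existence is proved in Appendix \ref{sec:exist}.
We write \(\norm{\cdot}\) for the norm of \(L^2(\RR)\).

\begin{theorem}\label{thm:main}
Let \(\e,\delta>0\) and \(u_->u_+\) satisfy \(\ka\le1\), and let \(\util\) solve \eqref{shock}.
Let \(u_0-\util\in H^1(\RR)\), and let \(u\) be the solution of \eqref{kdvb} that belongs to \(\Xcal_T\) for every \(T>0\).
For any \(M\ge\frac14\), the equations
\begin{equation}\label{shift}
\dot X(t)=-\frac{2M}{u_--u_+}\int_\RR w(t,x)\util'(x)\,dx,\qquad
w(t,x)\coloneqq u(t,x+\sigma t+X(t))-\util(x),
\end{equation}
with \(X(0)=0\), define a unique Lipschitz shift \(X\).
With \(c_\ka\coloneqq\frac{6-5\ka}{12}>0\), we have for all \(t\ge0\)
\begin{equation}\label{contraction}
\norm{w(t)}^2+\frac{u_--u_+}{M}\Big(1-\frac1{4M}\Big)\int_0^t|\dot X|^2d\tau
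+c_\ka\,\e\int_0^t\norm{w_x}^2d\tau\le\norm{u_0-\util}^2.
\end{equation}
Furthermore, as \(t\to\infty\),
\begin{equation}\label{asymp}
\norm{w(t)}_{L^p(\RR)}\to0\quad\text{for all } 2<p\le\infty,\qquad\text{and}\qquad \dot X(t)\to0.
\end{equation}
\end{theorem}

\begin{remark}
(1) Theorem 1.1 of \cite{CEKS} is the case \(\frac14<\ka<\frac12\) and \(M\ge\frac43\), with \(\frac15\) in place of \(c_\ka\).
In that range \(c_\ka>\frac7{24}>\frac15\).

(2) The printed statement in \cite{CEKS} differs from what is proved there in two constants.
The shift is printed with a plus sign, while the proof uses the minus sign of \eqref{shift}.
The coefficient of \(\int|\dot X|^2\) is printed as \(\frac{2(u_--u_+)}{M}\), while the differential inequality at the end of \cite[Section 4.3]{CEKS} gives \(\frac{u_--u_+}{2M}\), which is smaller than ours for \(M\ge\frac43\).
Both corrections are necessary: by Remark \ref{rmk:sharp}, the estimate is false with the plus sign, and false with any coefficient larger than that in \eqref{contraction}.
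We have also ended the time integrals at \(t\) and kept the translation \(\sigma t\) in \eqref{asymp}.
\end{remark}

Section \ref{sec:idea} states the one property of the profile that we need and explains its use.
This property is proved in Section \ref{sec:shock}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{A Property of the Shock Profile and Main Ideas of the Proof}\label{sec:idea}

\subsection{Weighted Distance to the Riemann Shock}
Put \(s=(u_--u_+)/2\) and write
\[
u(t,x)=\sigma+sU\Big(\frac{s^2t}{\e},\frac{s(x-\sigma t)}{\e}\Big),\qquad
\util(x)=\sigma+s\phi\Big(\frac{sx}{\e}\Big),\qquad
X(t)=\frac{\e}{s}Y\Big(\frac{s^2t}{\e}\Big).
\]
Then \(U,\phi,Y\) solve \eqref{kdvb}--\eqref{shift} with \((\e,\delta,u_\pm)=(1,\ka,\mp1)\) and the same \(M\).
Each term of \eqref{contraction} is \(\e s\) times the corresponding term for \(U,\phi,Y\).
We therefore assume from now on that
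\[
\e=1,\qquad\delta=\ka,\qquad u_\pm=\mp1,\qquad\util=\phi.
\]
After a translation of both \(u\) and \(\phi\), we may also assume that \(x=0\) is the leftmost zero of \(\phi\).
Integrating \eqref{shock} gives
\begin{equation}\label{profile}
\phi'-\ka\phi''=\tfrac12(\phi^2-1).
\end{equation}
The constant of integration is zero, because otherwise \(\phi''\) would have a nonzero limit at infinity.
Let
\[
g(x)\coloneqq\phi(x)+\operatorname{sgn}x
\]
be the difference between the profile and the Riemann shock \(-\operatorname{sgn}x\).

\begin{theorem}\label{thm:shock}
If \(0<\ka\le1\), then \(g\in L^2(\RR)\), \(\phi'\in H^1(\RR)\), and
\begin{equation}\label{moment}
\frac12\int_I|x|\,g(x)^2dx\le\frac12+\frac{5\ka}{12}=1-c_\ka
\qquad\text{for } I=(-\infty,0)\text{ and } I=(0,\infty).
\end{equation}
\end{theorem}

In particular \(\phi-\underline u\in H^2(\RR)\), so \(\phi\) may replace \(\underline u\) in the definition of \(\Xcal_T\).

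\subsection{Idea for the Proofs}
We use the shift and the energy identity of \cite{KV,BBHY,CEKS}.
The only term of that identity which can increase \(\norm{w}^2\) is \(-\int w^2\phi'\), and the difficulty is that \(\phi'\) changes sign infinitely often.
An integration by parts on each half-line gives
\[
-\int_\RR w^2\phi'\,dx=2w(0)^2+2\int_\RR ww_x\,g\,dx.
\]
The shift absorbs the contribution of \(w(0)\).
The rest is estimated by \(\norm{w_x}^2\) and the integrals in \eqref{moment}, where signs play no role.

To prove \eqref{moment}, we note that \(\int_{-\infty}^0|x|g^2\) is the value at \(0\) of a second antiderivative of \(g^2\).
We find a polynomial in \((\phi,\phi')\) that dominates this antiderivative.
Its value at \(0\) involves only \(\ka\) and the slope \(\phi'(0)\), which is easy to estimate.

Several ingredients have precedents.
The half-line estimate \eqref{opial} below is a weighted Opial inequality, due to Beesack--Das \cite{BD}.
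Brown--Hinton \cite{BH} used Opial's inequality to control a Sturm--Liouville operator through an antiderivative of its potential.
The sufficient condition of \cite{BBHY} is also a distance to the Riemann shock, namely the \(L^1\)-distance of a monotonized profile.
In \cite{CEKS}, a similar integration by parts transfers averages between adjacent monotonic intervals.
Our contribution is to see that the quadratic quantity \eqref{moment} suffices, and that the profile equation bounds it directly.

\section{Proof of Theorem \ref{thm:shock}: Weighted Estimate for the Shock}\label{sec:shock}
By \eqref{profile}, both pairs
\begin{equation}\label{pairs}
\big(f(x),d\big)=\big(1-\phi(x),\ \ka\big)\qquad\text{and}\qquad
\big(f(x),d\big)=\big(1+\phi(-x),\ -\ka\big)
\end{equation}
satisfy
\begin{equation}\label{f}
f'-df''=f-\tfrac12f^2,\qquad f(-\infty)=f'(-\infty)=0,\qquad f(0)=1,\qquad f'(0)=q\coloneqq-\phi'(0).
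\end{equation}
The two integrals in \eqref{moment} are the two values of \(\frac12\int_{-\infty}^0|x|f^2dx\).
With \(V(f)=\frac12f^2-\frac16f^3\), define
\[
E\coloneqq V(f)+\frac d2(f')^2,\qquad
P\coloneqq\frac12(f-df')^2+dV(f),\qquad
W\coloneqq\Big(1+\frac{2d}3\Big)P-\frac d2f^2+\frac{d^2}2E.
\]
Here \(E\) is the usual energy of the profile equation, which is also used in \cite{CEKS}, and \(P\) is the classical energy in Li\'enard variables.

\begin{lemma}\label{lem:id}
We have
\[
E'=(f')^2,\qquad P'=\frac12f^2+\frac12f^2(1-f),\qquad W'=P+\frac{3+d}{6}f^2(1-f).
\]
\end{lemma}

\begin{proof}
The equation in \eqref{f} reads \(f'-df''=V'(f)\).
Hence \(E'=f'\,(V'(f)+df'')=(f')^2\) and
\[
P'=(f-df')V'(f)+df'V'(f)=fV'(f)=f^2\big(1-\tfrac12f\big).
\]
Since \(-dff'+\frac12d^2(f')^2=P-\frac12f^2-dV(f)\), it follows that
\[
W'-P=f^2\Big[\Big(1+\frac{2d}3\Big)\Big(1-\frac f2\Big)-\frac12-\frac d2+\frac{df}6\Big]=\frac{3+d}6f^2(1-f).\qedhere
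\]
\end{proof}

These identities are useful where \(f\le1\).
The next lemma shows that this holds on all of \((-\infty,0]\), for both pairs in \eqref{pairs}.

\begin{lemma}\label{lem:sign}
We have \(\phi\ge0\) on \((-\infty,0]\), \(\phi\le0\) on \([0,\infty)\), and \(\frac14\le q\le\frac12\).
\end{lemma}

\begin{proof}
Integrating \(\partial_r\big(e^{-r}\phi'(x+\ka r)\big)\) over \(r>0\) and using \eqref{profile}, we obtain
\begin{equation}\label{slope}
-\phi'(x)=\frac12\int_0^\infty e^{-r}\big(1-\phi(x+\ka r)^2\big)dr\le\frac12\qquad\text{for all }x\in\RR.
\end{equation}
We have \(\phi>0\) on \((-\infty,0)\) by the choice of the origin.
Suppose that \(\{\phi>0\}\) has another component \((a,b)\), which is bounded because \(\phi(+\infty)=-1\).
For the first pair in \eqref{pairs}, we then have \(f<1\) on \((a,b)\) and \(f(a)=f(b)=1\), so Lemma \ref{lem:id} gives \(P(b)>P(a)\).
On the other hand, \(f'(a)\le0\le f'(b)\le\frac12\) by \eqref{slope}, and so
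\[
2P(b)-2P(a)=(1-\ka f'(b))^2-(1-\ka f'(a))^2\le0.
\]
This contradiction shows that \(\phi\le0\) on \([0,\infty)\).
By \eqref{slope}, we now have \(-\frac x2\le\phi(x)\le0\) for \(x\ge0\).
Inserting this in \eqref{slope} at \(x=0\) yields
\[
\frac12\ge q\ge\frac12\int_0^\infty e^{-r}\Big(1-\frac{\ka^2r^2}4\Big)dr=\frac12-\frac{\ka^2}4\ge\frac14.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shock}]
Take either pair in \eqref{pairs}.
By the two lemmas, \(P'\ge\frac12f^2\) and \(W'\ge P\) on \((-\infty,0]\).
Since \(P\) and \(W\) vanish at \(-\infty\),
\[
\frac12\int_{-\infty}^0|x|f^2dx=\int_{-\infty}^0\int_{-\infty}^x\frac12f(y)^2\,dy\,dx\le\int_{-\infty}^0P\,dx\le W(0).
\]
Substituting \(f(0)=1\), \(f'(0)=q\) and \(d^2=\ka^2\), we find
\begin{align*}
W(0)&=\Big(1+\frac{2d}3\Big)\Big(\frac{(1-dq)^2}2+\frac d3\Big)-\frac d2+\frac{d^2}2\Big(\frac13+\frac{dq^2}2\Big)\\
&=\frac12-d\Big(q-\frac16-\frac7{12}\ka^2q^2\Big)+\ka^2\Big(\frac7{18}-\frac{2q}3+\frac{q^2}2\Big).
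\end{align*}
As \(\frac14\le q\le\frac12\), we have \(\frac7{12}\ka^2q^2\le\frac q3\le q-\frac16\), so the first bracket in the last line is nonnegative.
We may therefore replace \(-d\) by \(\ka\):
\[
W(0)\le\frac12+\ka\Big[q-\frac16+\ka\Big(\frac7{18}-\frac{2q}3\Big)+q^2\Big(\frac\ka2-\frac{7\ka^2}{12}\Big)\Big]
\le\frac12+\ka\Big[\frac29+\frac q3+\frac{q^2}9\Big]\le\frac12+\frac{5\ka}{12}.
\]
The middle inequality uses \(\ka\le1\), \(\frac7{18}-\frac{2q}3>0\), and \(\frac\ka2-\frac{7\ka^2}{12}\le\frac3{28}<\frac19\).
This proves \eqref{moment}, and since \(g\) is bounded, \(g\in L^2\).
Finally, \(\int_{-\infty}^0(f')^2dx=E(0)\) gives \(\phi'\in L^2\), and then \eqref{profile} gives \(\phi''\in L^2\).
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Contraction and Decay}\label{sec:main}

\subsection{A Poincar\'e-Type Inequality on the Whole Line}
The induction in \cite[Section 4.3]{CEKS} proves the following inequality for \(\frac14<\ka<\frac12\), with the larger constants \(\frac43\) and \(\frac95\) on the right-hand side.

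\begin{proposition}\label{prop:key}
If \(0<\ka\le1\), then every \(w\in H^1(\RR)\) satisfies
\[
-\int_\RR w^2\phi'\,dx\le\frac12\Big(\int_\RR w\phi'\,dx\Big)^2+(2-c_\ka)\norm{w'}^2.
\]
\end{proposition}

\begin{proof}
We have \(g'=\phi'\) away from \(0\), and \(g(0\pm)=\pm1\).
Integration by parts on each half-line gives
\begin{equation}\label{parts}
-\int_\RR w\phi'\,dx=2w(0)+\int_\RR w'g\,dx.
\end{equation}
We apply \eqref{parts} to \(w^2\) and subtract half the square of \eqref{parts}:
\begin{equation}\label{variance}
-\int_\RR w^2\phi'\,dx-\frac12\Big(\int_\RR w\phi'\,dx\Big)^2
=2\int_\RR\big(w-w(0)\big)w'g\,dx-\frac12\Big(\int_\RR w'g\,dx\Big)^2.
\end{equation}
By the Cauchy--Schwarz inequality on \(\{0<y<x\}\) and by \eqref{moment},
\begin{equation}\label{opial}
\begin{aligned}
\int_0^\infty\big(w-w(0)\big)w'g\,dx
&=\iint_{0<y<x}g(x)\,w'(x)w'(y)\,dy\,dx\\
&\le\Big(\int_0^\infty xg^2dx\Big)^{1/2}\frac1{\sqrt2}\int_0^\infty(w')^2dx
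\le\sqrt{1-c_\ka}\int_0^\infty(w')^2dx.
\end{aligned}
\end{equation}
The same bound holds on \((-\infty,0)\).
Hence the right-hand side of \eqref{variance} is at most \(2\sqrt{1-c_\ka}\,\norm{w'}^2\le(2-c_\ka)\norm{w'}^2\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pf}
The remaining steps are the standard ones; compare \cite{KV} and \cite[Section 2]{BBHY}.

\step{1} \textit{The shift.}
The function \((t,X)\mapsto-M\int_\RR(u(t,x+X)-\phi(x))\phi'(x)\,dx\) is continuous.
It is Lipschitz in \(X\) with constant \(M\norm{\phi'}\norm{u_x(t)}\), which is bounded on bounded time intervals.
Thus \eqref{shift} has a unique solution \(X\), of class \(C^1\).
The perturbation \(w\) belongs to \(C([0,T];H^1)\cap L^2(0,T;H^2)\) and satisfies
\begin{equation}\label{w}
w_t+\ka w_{xxx}-w_{xx}=\dot X(w_x+\phi')-(w+\phi)w_x-w\phi'.
\end{equation}
Since \(w_t+\ka w_{xxx}\in L^2(0,T;L^2)\), we may test \eqref{w} with \(w\) and with \(-w_{xx}\).
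Indeed, after mollification in \(x\) the third-order term integrates to zero, and all other terms pass to the limit in the time-integrated identities.

\step{2} \textit{Contraction.}
Testing \eqref{w} with \(2w\) gives
\begin{equation}\label{energy}
\frac d{dt}\norm{w}^2=2\dot X\int_\RR w\phi'\,dx-\int_\RR w^2\phi'\,dx-2\norm{w_x}^2.
\end{equation}
Since \(\int_\RR w\phi'\,dx=-\dot X/M\), Proposition \ref{prop:key} yields
\[
\frac d{dt}\norm w^2\le-\frac2M\Big(1-\frac1{4M}\Big)|\dot X|^2-c_\ka\norm{w_x}^2.
\]
Integration in time proves \eqref{contraction}.
In particular \(|\dot X|\le M\norm{\phi'}\norm{w(0)}\), so \(X\) is globally Lipschitz.

\step{3} \textit{Time-asymptotic stability.}
Let \(y(t)=\norm{w_x(t)}^2\), which is integrable on \((0,\infty)\) by \eqref{contraction}.
Testing \eqref{w} with \(-w_{xx}\) gives
\[
\frac12y'+\norm{w_{xx}}^2=\int_\RR\big[(w+\phi)w_x+(w-\dot X)\phi'\big]w_{xx}\,dx.
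\]
By Step 2, \(\norm w\) and \(\dot X\) are bounded, and we have \(\norm w_{L^\infty}^2\le\norm w\norm{w_x}\).
Young's inequality therefore gives
\begin{equation}\label{H1}
y'\le\frac12\norm{(w+\phi)w_x+(w-\dot X)\phi'}^2\le C(1+y)^2,
\end{equation}
where \(C>0\) depends only on \(\phi\), \(M\) and \(\norm{w(0)}\).
Thus \(z\coloneqq y/(1+y)\in[0,1)\) satisfies \(z'\le C\), that is, \(z(\tau)\ge z(t)-C(t-\tau)\) for \(\tau\le t\).
For \(t\ge1/C\), we integrate this over \(t-z(t)/C<\tau<t\) to get
\[
\frac{z(t)^2}{2C}\le\int_{t-1/C}^\infty y\,d\tau\to0\qquad\text{as }t\to\infty.
\]
Hence \(\norm{w_x(t)}\to0\), and so \(\norm{w(t)}_{L^\infty}\to0\).
Interpolation with the \(L^2\) bound gives decay in \(L^p\) for every \(p>2\).
Finally, \eqref{parts} shows that \(|\dot X|\le M\big(2\norm w_{L^\infty}+\norm g\norm{w_x}\big)\to0\).
This proves \eqref{asymp} and Theorem \ref{thm:main}.\qed

\begin{remark}[Optimality of the shift term]\label{rmk:sharp}
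Suppose that \(\norm{w(t)}^2+a\int_0^t|\dot X|^2d\tau\le\norm{w(0)}^2\) for all data and all \(t\).
Take \(w(0,x)=\chi(x/L)\) with \(\chi\in C_c^\infty(\RR)\) and \(\chi(0)=1\), and let \(L\to\infty\).
At \(t=0\) we have \(\norm{w_x}\to0\), and by \eqref{parts} both \(\int w\phi'\) and \(\int w^2\phi'\) tend to \(-2\).
So \(\dot X(0)\to2M\).
The right-hand side of \eqref{energy} is continuous in \(t\), and its value at \(t=0\) tends to \(-8M+2\).
Therefore \(4M^2a\le8M-2\), that is, \(a\le\frac2M(1-\frac1{4M})\), which is the coefficient in \eqref{contraction}.
With the opposite sign in \eqref{shift}, the limit is \(8M+2\), and the distance initially increases.
\end{remark}

\begin{remark}[Uniformity in \(\e\) and \(\delta\)]
Adding \(\int_{-\infty}^0f^2dx\le2P(0)\) for the two pairs in \eqref{pairs} gives \(\norm g^2\le2+2\ka^2q^2\le\frac52\).
In the original variables, let \(\util(0)=\sigma\) and let \(\bar u=u_\pm\) for \(\pm x>0\).
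Then \(\norm{\util-\bar u}^2\le\frac54\e(u_--u_+)\).
By \eqref{contraction} and the triangle inequality, whenever \(\ka\le1\) we have
\[
\norm{u(t,\cdot+\sigma t+X(t))-\bar u}\le\norm{u_0-\bar u}+\sqrt{5\e(u_--u_+)}\qquad\text{for all }t\ge0.
\]
\end{remark}

\appendix
\section{Global Existence in \(\Xcal_T\)}\label{sec:exist}
The function \(v=u-\phi\) has to solve
\[
v_t+\ka v_{xxx}-v_{xx}=N(v)\coloneqq-(v+\phi)v_x-v\phi',\qquad v(0)=v_0\in H^1(\RR),
\]
where \(N\colon H^1\to L^2\) is Lipschitz on bounded sets.
The semigroup \(S(t)\) with symbol \(e^{-tk^2+i\ka tk^3}\) is strongly continuous and contractive on \(H^1\), and \(\norm{S(t)}_{L^2\to H^1}\le1+t^{-1/2}\).
By the contraction mapping principle, the equation
\[
v(t)=S(t)v_0+\int_0^tS(t-\tau)N(v(\tau))\,d\tau
\]
has a unique solution in \(C([0,T];H^1)\), for some \(T>0\) depending only on a bound for \(\norm{v_0}_{H^1}\).
Since \(\int_0^\infty k^2e^{-tk^2}dt\le1\), Plancherel's theorem and Young's convolution inequality in \(t\) give
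\[
\norm{v_{xx}}_{L^2(0,T;L^2)}\le\norm{v_0'}+\norm{N(v)}_{L^2(0,T;L^2)}.
\]
So \(u\in\Xcal_T\).
Every solution in \(\Xcal_T\) satisfies the integral equation, which gives uniqueness.

Suppose that the maximal time of existence \(T_*\) is finite.
Steps 1 and 2 of Section \ref{sec:pf} and the estimate \eqref{H1} apply on \([0,T_*)\).
They show that \(\norm w\) and \(X\) are bounded there, that \(y\in L^1(0,T_*)\), and that \((\log(1+y))'\le C(1+y)\).
Hence \(y\) is bounded, and so is \(\norm v_{H^1}\le\norm w_{H^1}+|X|\norm{\phi'}_{H^1}\).
The solution then extends beyond \(T_*\), a contradiction.

\end{document}
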